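\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=8mm,itemsep=1mm}
\setlist[itemize]{leftmargin=8mm,itemsep=1mm}

\def\bbC{\mathbb C}\def\bbN{\mathbb N}\def\bbQ{\mathbb Q}
\def\bbR{\mathbb R}\def\bbZ{\mathbb Z}\def\bbW{\mathbb W}
\def\calA{\mathcal A}\def\calB{\mathcal B}\def\calC{\mathcal C}
\def\calD{\mathcal D}\def\calE{\mathcal E}\def\calF{\mathcal F}
\def\calL{\mathcal L}\def\calM{\mathcal M}\def\calO{\mathcal O}
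\def\calR{\mathcal R}
\def\scrO{\mathscr O}\def\scrT{\mathscr T}\def\scrX{\mathscr X}\def\scrZ{\mathscr Z}
\def\frakS{\mathfrak S}\def\frakm{\mathfrak m}\def\frakp{\mathfrak p}\def\frakl{\mathfrak l}
\def\bfc{\mathbf c}\def\bfU{\mathbf U}\def\bfE{\mathbf E}\def\bfF{\mathbf F}
\def\rT{\mathrm T}\def\rX{\mathrm X}\def\rW{\mathrm W}\def\rw{\mathrm w}
\def\dI{{\underline I}}\def\dii{{\underline i}}\def\dV{{\underline V}}
\def\dW{{\underline W}}\def\dN{{\underline N}}\def\dG{{\underline G}}
\def\dalpha{{\underline\alpha}}\def\dlambda{{\underline\lambda}}
\def\domega{{\underline\omega}}\def\dww{{\underline{\mathrm w}}}
\def\dfrakg{{\underline{\mathfrak g}}}
\def\Sm{\Sigma^\circ}\def\Sf{\Sigma^{\scriptscriptstyle\square}}
\def\le{\leqslant}\def\ge{\geqslant}
\def\nil{\text{-}\mathrm{nil}}\def\fd{\text{-}\mathrm{mod}}
\DeclareMathOperator{\eu}{eu}\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\ev}{ev}\DeclareMathOperator{\ab}{ab}
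\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Ladder matrices and shifted affine quantum groups]
{Ladder matrices and the category $\scrO$ of shifted affine quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B37, 19E08, 81R10}

\begin{abstract}
Varagnolo and Vasserot identified the integral category $\scrO$ of a truncated shifted affine
quantum group with a module category over a quiver Hecke algebra of unfolded type,
and related its simple objects to a dual canonical basis. We give a simpler proof.
The quantum group, the Coulomb branch and the quiver Hecke algebra are all represented by matrices
indexed by configurations of points on a line. One combinatorial lemma shows that, after completion,
each of them gives the algebra generated by the matrices which move one point by one step.
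\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Presentation}

Let $\bfc$ be an indecomposable Cartan matrix of finite type.
The shifted affine quantum group $\bfU_\mu$ of Finkelberg and Tsymbaliuk \cite{FT19} has a homomorphism $\Phi$
to the quantized K-theoretic Coulomb branch $\calA$ of a quiver gauge theory with symmetrizers, in the sense of
\cite{BFN}, \cite{NW23}. The objects of the integral category $\scrO$ which come from $\calA$ form the truncated
category ${}^0\scrO^\rho_\mu$. Varagnolo and Vasserot showed in \cite{VV25} that this category is governed by a
quiver Hecke algebra (QH algebra, for short) attached to the simply laced Lie algebra $\dfrakg$ which unfolds $\bfc$.
Their theorem is the counterpart of a theorem of Kamnitzer, Tingley, Webster, Weekes and Yacobi on shifted Yangians
of simply laced type \cite{KTWWY}, and it is the starting point of \cite{VV26}.
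The unfolding was first observed by Nakajima and Weekes \cite{NW23}.

The proof in \cite{VV25} has four main steps. The map $\Phi$ is shown to be onto, by means of abelian and Iwahori
versions of $\calA$, as in \cite{We19}. A fixed point locus in the BFN space is computed for each weight.
A localization theorem for these loci is established and shown to respect the products.
Finally, the Chern character leads from K-theory to homology.
The proof in \cite{KTWWY} is algebraic and goes through four auxiliary algebras, among them a flag Yangian and
an algebra of diagrams on a cylinder. See \cite{W19b}, \cite{KWWY} for other homological Coulomb branches.

Here we replace the four steps by one lemma. The weights in question are configurations of coloured points on a line.
A difference operator is a matrix indexed by such configurations, and so is an element of the QH algebra.
In both cases the entries farthest from the diagonal are divisible by an explicit product of linear factors and of their
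inverses, and this product is the same on the two sides. Both sides also contain the \emph{ladder matrices}, which move one
point by one step. Lemma \ref{lem:key} says that products of ladder matrices realize every leading entry allowed by the
divisibility. So the completions of $\Phi(\bfU_\mu)$, of $\calA$ and of the QH algebra all coincide with the algebra
generated by the ladder matrices. This has the following advantages.
\begin{itemize}
\item The surjectivity of $\Phi$ is not needed, and no Iwahori or flag version of $\calA$ appears.
The surjectivity becomes a by-product, see Remark \ref{rem:onto}.
\item On the Coulomb side we only localize at the isolated torus fixed points of the affine Grassmannian,
as one already does to define $\Phi$.
\item A ladder matrix carries an arbitrary power series, which absorbs all invertible factors.
Hence there is no Todd class to follow and no relation to check.
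\end{itemize}

Apart from standard facts on equivariant homology and K-theory, we quote three results, all of which are also used in
\cite{VV25}. They are the construction of $\calA$ with its map to difference operators (\S\ref{sec:defA}), the representation of
$\bfU_\mu$ by difference operators (\S\ref{sec:Phi}), and Webster's theorem on tensor product algebras
(Theorem \ref{thm:Webster}). The first two are needed to state the theorem. From \cite{VV25} we take only definitions.

Several ideas have earlier sources. Lemma \ref{lem:key} is modelled on the triangularity argument of
Beilinson, Lusztig and MacPherson for Schur algebras \cite{BLM} and on its K-theoretic version \cite{V98}.
What we add is a choice of the moving point which suits the arrows of a quiver and steps of unequal lengths.
That one-step operators generate a quantized Coulomb branch goes back to Weekes \cite{We19}.
The leading terms of monopole operators are from \cite[\S6]{BFN}, and Klyuev \cite{K26} also uses them to
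recognize a Coulomb branch among algebras of difference operators. Comparing two completed algebras inside one ring of
operators is a familiar method, see for instance \cite{MS19}. The descent of the categorical action in
Proposition \ref{prop:action} and the boundedness argument in Theorem \ref{thm:Main1} follow \cite{KTWWY} and \cite{VV25}.

\subsection{Plan of the paper}

Section 2 is elementary. It defines the algebra $\calL$ generated by the ladder matrices and characterizes it by leading terms.
Section 3 identifies $\calL$ with the completed integral $\bbZ$-weighted QH algebra, and relates the cyclotomic quotient
${}^0\scrT^\rho$ to tensor product algebras. Section 4 computes the leading terms of the Coulomb branch.
Section 5 brings in the quantum group and proves Theorems \ref{thm:Main1} and \ref{thm:Main2}.
Together with Corollary \ref{cor:modules}, they recover \cite[thm.~4.3.1, 4.4.2]{VV25}. In short, they read as follows.

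\begin{Theorem*}[Varagnolo--Vasserot]
Assume that the quantum parameter is not a root of unity, and let $\rho$ be any integral truncation parameter.
\begin{enumerate}
\item For each shift $\mu$, the categories ${}^0\scrO^\rho_\mu$ and ${}^0\scrT^\rho_\mu\nil$ are equivalent.
\item The Lie algebra $\dfrakg$ acts on ${}^0\scrO^\rho=\bigoplus_\mu{}^0\scrO^\rho_\mu$, hence on $K({}^0\scrO^\rho)$.
This space embeds in a tensor product of fundamental $\dfrakg$-modules, in such a way that each simple object
goes to a vector of the dual canonical basis.
\end{enumerate}
\end{Theorem*}

For (a) to hold with all nilpotent modules, the category $\scrO$ must be defined with generalized weight spaces.
We explain this in Remark \ref{rem:O}, and we treat the version with ordinary weight spaces as well.

\subsection{Notation}

We work over $\bbC$. We fix $\zeta\in\bbC^\times$ of infinite order and a square root $\zeta^{1/2}$.
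We write $K(\calC)$ for the Grothendieck group of $\calC$ with complex coefficients.
If an algebra comes with a family of orthogonal idempotents $e$, its modules $M$ are assumed to be the direct sum of the spaces $eM$.
For a finite dimensional representation $E$ of a torus, $\eu(E)$ is the product of its weights, viewed as linear forms, and
$\Eu(E)$ is the product of the elements $1-\chi^{-1}$ over its weights $\chi$, viewed as characters.

\section{Ladder matrices}

\subsection{Configurations and matrices}

\subsubsection{Strand data}\label{sec:strands}

A \emph{strand datum} consists of the following.
\begin{itemize}
\item A finite set $\Sigma=\Sm\sqcup\Sf$ of \emph{moving} and \emph{frozen} strands, and a partition of $\Sm$ into
\emph{colours}. Let $\frakS$ be the group of permutations of $\Sm$ which preserve each colour.
\item A set of \emph{heights} $H_s\subset\bbR$ for each strand $s$. If $s$ is frozen, then $H_s$ is a point.
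If $s$ is moving, then $H_s$ is a coset of $\delta_s\bbZ$ with $\delta_s>0$, and it depends only on the colour of $s$.
\item An $\frakS$-stable set $\Omega\subset\Sigma\times\Sigma$ of \emph{arrows}. Each arrow $(s,t)$ has at least one moving end
and satisfies $H_s\cap H_t=\emptyset$.
\end{itemize}
A \emph{configuration} is an element $k=(k_s)$ of $X=\prod_sH_s$. For $\nu\in\bbZ^{\Sm}$, the configuration $k+\delta\nu$ is
obtained by adding $\delta_s\nu_s$ to the height of each moving strand $s$. Let $(\epsilon_s)$ be the standard basis of $\bbZ^{\Sm}$.

Set $S=\bbC[\![x_s\,;\,s\in\Sm]\!]$, and $x_s=0$ if $s$ is frozen. The group $\frakS$ acts on $X$ and on $S$.
Let $S_{k,l}\subset S$ be the ring of invariants of the stabilizer of the pair $(k,l)\in X^2$, and let $S_k=S_{k,k}$.
If $Y$ is a Young subgroup of $\frakS$ and $Y'\subset Y$ is the stabilizer of a moving strand $s$, then
\begin{align}\label{Young}
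S^{Y'}=S^Y[x_s]=S^Y[e^{x_s}].
\end{align}
Indeed, the elementary symmetric functions in all but one of a set of variables are polynomials in the missing variable and in the
elementary symmetric functions of the whole set. For the second equality, use the coordinates $e^{x_t}-1$ instead of $x_t$.

Let $\calM^+$ be the algebra of matrices $c:X\times X\to\Frac S$ which have finitely many non zero entries in each row and each
column, and satisfy $c(\sigma k,\sigma l)=\sigma(c(k,l))$ for all $\sigma\in\frakS$.
Let $\calM\subset\calM^+$ be the ideal of matrices with finite support. To a pair of configurations we attach
\begin{align}\label{eu}
\deg(k,l)=\sum_s(k_s-l_s)^2,\qquad
\eu(k,l)=\prod_{\substack{(s,t)\in\Omega\\ l_t<l_s,\ k_t>k_s}}(x_t-x_s)\ \Big/
\prod_{\substack{(s,t)\in\Delta\\ k_t\le k_s,\ l_t>l_s}}(x_t-x_s),
\end{align}
where $\Delta$ is the set of pairs of distinct moving strands of the same colour.
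Only finitely many degrees lie below a given bound, so we may argue by induction on the degree.
The degree of a non zero matrix in $\calM$ is the largest degree of a pair in its support.

\begin{Definition}\hfill
\begin{enumerate}
\item A matrix $c\in\calM$ is \emph{admissible} if $c=0$, or if $c(k,l)\in S\cdot\eu(k,l)$ whenever $\deg(k,l)=\deg c$.
\item A \emph{ladder pair} is a pair $(k,l)$ such that $k=l$, or $k=l\pm\delta\epsilon_s$ for some $s$.
For such a pair and for $f\in S_{k,l}$, the \emph{ladder matrix} $L_{k,l}(f)\in\calM$ is supported on the $\frakS$-orbit of $(k,l)$
and has the entry $f\eu(k,l)$ at $(k,l)$.
\item $\calL$ is the subalgebra of $\calM$ generated by the ladder matrices.
\end{enumerate}
\end{Definition}

We identify $S_k$ with the ring of diagonal matrices $L_{k,k}(f)$. Its unit $e_k$ depends only on the orbit $\frakS k$.

\subsubsection{The Bruhat order}

For a colour $\kappa$ and $a,b\in\bbR$, set
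$$r^\kappa_{a,b}(k,l)=\sharp\{t\text{ of colour }\kappa\,;\,k_t>a\,,\,l_t\le b\}.$$
We write $(k',l')\preceq(k,l)$ if $(k',l')\in\frakS k\times\frakS l$ and $r^\kappa_{a,b}(k',l')\le r^\kappa_{a,b}(k,l)$
for all $\kappa$, $a$, $b$.

\begin{Lemma}\label{lem:order}
Assume that $(k',l')$ lies in $\frakS k\times\frakS l$, but not in the orbit of $(k,l)$.
\begin{enumerate}
\item If $(k',l')\preceq(k,l)$, then $\deg(k',l')<\deg(k,l)$.
\item If $(k,l)$ is a ladder pair, then $\deg(k',l')>\deg(k,l)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $A$ large, the integral of $\sum_\kappa r^\kappa_{a,b}(k,l)$ over $(a,b)\in[-A,A]^2$ is $\sum_{t\in\Sm}(k_t+A)(A-l_t)$.
It differs from $\frac12\deg(k,l)$ by a number which is constant on $\frakS k\times\frakS l$.
The step function $r^\kappa(k,l)$ determines the multiset of the pairs $(k_t,l_t)$ of colour $\kappa$, and these multisets
determine the orbit of $(k,l)$. This proves (a).

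Part (b) is clear if $k=l$. Let $k=l\pm\delta\epsilon_s$. The numbers $k'_t-l'_t$, for $t$ of the colour of $s$, are multiples of
$\delta_s$ with sum $\pm\delta_s$. So $\deg(k',l')\le\delta_s^2$ forces $k'=l'\pm\delta\epsilon_t$ for one such $t$.
Comparing the multisets of heights gives $l'_t=l_s$, and then $(k',l')$ is in the orbit of $(k,l)$.
\end{proof}

\subsection{The leading terms of the algebra $\calL$}

\begin{Lemma}\label{lem:key}
For each $k,l\in X$ and $f\in S_{k,l}$ there is a matrix $c\in\calL$, supported on pairs $\preceq(k,l)$,
such that $c(k,l)=f\eu(k,l)$.
\end{Lemma}

\begin{proof}
We use induction on $\deg(k,l)$. If $k=l$, take a ladder matrix. Let $k\neq l$.
Changing the sign of all heights and reversing all arrows preserves $\eu$ up to a sign. It also preserves $\preceq$, because
$\sharp\{k_t\le a,\ l_t>b\}-\sharp\{k_t>a,\ l_t\le b\}$, counted in a given colour, is constant on $\frakS k\times\frakS l$.
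So we may assume that $k_s>l_s$ for some strand $s$.

Among these strands, choose $s$ such that $(l_s,k_s)$ is maximal for the lexicographic order.
We move it first: set $m=l+\delta\epsilon_s$. Then $m_s\le k_s$ and $\deg(k,m)<\deg(k,l)$. For every strand $t$ we have
\begin{align}\label{star}
l_s\le l_t\le m_s\ \Rightarrow\ k_t\le k_s.
\end{align}
Indeed, either $k_t\le l_t\le m_s\le k_s$, or $k_t>l_t$ and the choice of $s$ applies.
Let $J$ be the set of the strands $t$ of the colour of $s$ such that $(k_t,l_t)=(k_s,l_s)$.

We first check that
\begin{align}\label{mult}
\eu(k,m)\,\eu(m,l)=\eu(k,l)\Big/\prod_{t\in J\setminus s}(x_s-x_t).
\end{align}
A pair of strands which does not contain $s$ contributes equally to $\eu(k,l)$ and $\eu(k,m)$, and not to $\eu(m,l)$.
Let $t$ be joined to $s$ by an arrow. If the order of their heights changes from $l$ to $m$, then $l_s<l_t<m_s$, and by \eqref{star}
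it does not change back from $m$ to $k$. Hence the numerators multiply.
Now let $t\neq s$ have the colour of $s$. The table shows when the pairs $(s,t)$ and $(t,s)$ occur in the denominators.
$$\begin{array}{c|c|c|c}
&\eu(k,l)&\eu(k,m)&\eu(m,l)\\ \hline
x_t-x_s&k_t\le k_s,\ l_t\ge m_s&k_t\le k_s,\ l_t>m_s&l_t=m_s\\
x_s-x_t&k_t\ge k_s,\ l_t<l_s&k_t\ge k_s,\ l_t\le l_s&\text{never}
\end{array}$$
By \eqref{star}, the first row is balanced, and the second one has an extra factor exactly when $t\in J$. This proves \eqref{mult}.

A permutation which fixes $k$, $m$ and $s$ also fixes $l$. So, by \eqref{Young}, we can write $fx_s^{\sharp J-1}=\sum_nf_nx_s^n$ with finitely
many $f_n\in S_{k,m}$. Let $c_n\in\calL$ be given by the induction hypothesis for $(k,m)$ and $f_n$. Set
$$c=\sum_nc_n\cdot L_{m,l}(x_s^n)\in\calL.$$

Let us bound the support of $c$. If $c(k',l')\neq0$, there is a configuration $m'$ such that $(k',m')\preceq(k,m)$ and $(m',l')$ is in the orbit of
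$(m,l)$. Thus $l'$ is obtained from $m'$ by moving a strand of the colour of $s$ from the height $m_s$ to the height $l_s$.
If $\kappa$ is another colour, or if $b\notin[l_s,m_s)$, then
$$r^\kappa_{a,b}(k',l')=r^\kappa_{a,b}(k',m')\le r^\kappa_{a,b}(k,m)=r^\kappa_{a,b}(k,l).$$
Now let $\kappa$ be the colour of $s$ and let $b\in[l_s,m_s)$. Then
\begin{align*}
r^\kappa_{a,b}(k',l')&\le r^\kappa_{a,b}(k',m')+1\le r^\kappa_{a,b}(k,m)+1=r^\kappa_{a,b}(k,l)&&\text{if }a<k_s,\\
r^\kappa_{a,b}(k',l')&\le r^\kappa_{a,m_s}(k',l')\le r^\kappa_{a,m_s}(k,l)=r^\kappa_{a,b}(k,l)&&\text{if }a\ge k_s,
\end{align*}
where the last equality follows from \eqref{star}. Hence $(k',l')\preceq(k,l)$.

It remains to compute $c(k,l)$. The intermediate configurations in the matrix product are the $m^t=l+\delta\epsilon_t$, where $t$ has
the colour $\kappa$ of $s$ and $l_t=l_s$. If $t\notin J$, then $k_t<k_s$ by \eqref{star}. So
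$r^\kappa_{k_t,l_s}(k,m^t)=r^\kappa_{k_t,l_s}(k,m)+1$, and $c_n(k,m^t)=0$.
If $t\in J$, the transposition of $s$ and $t$ fixes $k$ and $l$ and takes $m$ to $m^t$. Therefore \eqref{mult} yields
$$c(k,l)=f\eu(k,l)\sum_{t\in J}\frac{x_t^{\sharp J-1}}{\prod_{u\in J\setminus t}(x_t-x_u)}.$$
The sum is $1$ by Lagrange interpolation.
\end{proof}

\begin{Proposition}\label{prop:criterion}
A subspace of $\calM$ which contains $\calL$ and consists of admissible matrices is equal to $\calL$.
\end{Proposition}

\begin{proof}
Let $c$ be a matrix of degree $d$ in this subspace. For each orbit of pairs $(k,l)$ of degree $d$ in its support,
$c(k,l)/\eu(k,l)$ lies in $S$, hence in $S_{k,l}$ by invariance. Subtract from $c$ the corresponding matrices of
Lemma \ref{lem:key}. By Lemma \ref{lem:order}(a), the result is zero or has degree $<d$. We conclude by induction.
\end{proof}

\section{Quiver Hecke algebras}

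\subsection{Integral $\bbZ$-weighted quiver Hecke algebras}

The quiver and the algebras of this section are those of \cite[\S2]{VV25}.

\subsubsection{The unfolded quiver}\label{sec:unfold}

Write $\bfc=(c_{ij}\,;\,i,j\in I)$. Let $d_i$ be the coprime positive integers such that $b_{ij}=d_ic_{ij}$ is symmetric.
Orient the Dynkin diagram so that each vertex is a source or a sink, and $d_i\le d_j$ whenever $i\to j$.
Then $d_i$ divides $d_j$ and $b_{ij}=-d_j$ for each arrow $i\to j$. Set $p(i)=0$ for a source and $p(i)=1$ for a sink.
Set $\theta_i=2$ if $\bfc=G_2$ and $d_i=1$, and $\theta_i=0$ in all other cases. Then $\theta_i\in2d_i\bbZ$ and
\begin{align}\label{theta}
i\to j\ \Rightarrow\ \theta_j=0\ \text{ and }\ 0<d_j-\theta_i\le2d_i.
\end{align}
The number $\theta_i$ is the shift of the grading made in type $G_2$ in \cite[\S3.1]{VV25}, see also \cite[(2.3.1)]{VV26}.

Let ${}^0\!I\subset I\times\bbZ$ be a class of the equivalence relation generated by $(i,n)\sim(j,n+b_{ij})$ for $b_{ij}\neq0$.
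Let $\dI$ be the quotient of ${}^0\!I$ which identifies $(i,n)$ with $(i,n+2d_i)$, and let $[i,n]$ be the image of $(i,n)$.
The unfolded quiver has the vertex set $\dI$ and the arrows
$$[i,n]\to[j,n']\quad\text{for}\quad i\to j,\quad n-n'\in d_j+2d_i\bbZ.$$
It has the type $\bfc$ if $\bfc$ is symmetric, and the type $A_{2n-1}$, $D_{n+1}$, $E_6$, $D_4$ if $\bfc=B_n$, $C_n$, $F_4$, $G_2$.
Let $\dfrakg$ be the corresponding simple Lie algebra.

An \emph{integral truncation parameter} $\rho$ is a finite family $((i_s,\rho_s)\,;\,s\in\Sf)$ of elements of ${}^0\!I$. We fix one.
Each $\dalpha\in\bbN\dI$ then gives a strand datum, in which a strand $s$ has a \emph{label} $\dii_s\in\dI$ lying over a
\emph{type} $i_s\in I$. A frozen strand has the label $[i_s,\rho_s]$. The labels of the moving strands add up to $\dalpha$, and they are
the colours. The pair $(s,t)$ is an arrow if $t$ is moving, and either $s$ is frozen with $\dii_s=\dii_t$, or $s$ is moving with
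$\dii_s\to\dii_t$. The heights are
$$H_s=\{\rho_s+\tfrac23\}\ \text{ if $s$ is frozen},\qquad
H_s=n+\tfrac13p(i)+2d_i\bbZ\ \text{ if $s$ is moving with label $[i,n]$}.$$
The \emph{level} of $s$ in a configuration $k$ is the integer $\bar k_s=\lfloor k_s\rfloor$. The fractions only serve to break ties.

\subsubsection{Definition of the QH algebras}

Let $\dV$ and $\dW$ be the $\dI$-graded spaces with bases $(v_s\,;\,s\in\Sm)$ and $(v_s\,;\,s\in\Sf)$.
Give $\dW$ the $\bbZ$-grading such that $v_s$ has degree $\rho_s$. Let $\dG=\prod_\dii\GL(\dV_\dii)$, with Lie algebra $\frakl$
and diagonal torus $T$. The space
$$\dN=\bigoplus_{(s,t)\in\Omega}\Hom(\bbC v_s,\bbC v_t)$$
consists of the framed representations of the unfolded quiver. We write them as pairs $A:\dW\to\dV$, $B:\dV\to\dV$.
A \emph{weighted flag} is an increasing sequence $F=(F^{\le n}\,;\,n\in\bbZ)$ of $\dI$-graded subspaces, going from $0$ to $\dV$.
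The triples $(F,A,B)$ such that
$$A(\dW^{\le n})\subset F^{\le n},\quad B(F^{\le n})\subset F^{\le n-1},\quad n\in\bbZ,$$
form a disjoint union of smooth varieties $\scrX_v$, proper over $\dN$. Here $v$ is the sequence of the dimension vectors of the
quotients $F^{\le n}/F^{\le n-1}$. The $\bbZ$-weighted QH algebra is the convolution algebra in equivariant Borel--Moore homology
$$\widetilde\scrT_\dalpha=\bigoplus_{v,v'}H^{\dG}_\bullet(\scrX_v\times_{\dN}\scrX_{v'}).$$
Each summand is a finite module over $H=H^\bullet_{\dG}=\bbC[x_s]^\frakS$. Let $H^+\subset H$ be the augmentation ideal, and let $e_v$
be the class of the diagonal of $\scrX_v$.

We call $v$ \emph{violating} if $v_n\neq0$ for some $n$ larger than all the $\rho_s$.
We call $v$ \emph{even} if, for each $n$, the vector $v_n$ is supported on vertices of the form $[i,n]$.
The cyclotomic quotient $\scrT_\dalpha$ is the quotient of $\widetilde\scrT_\dalpha$ by the ideal generated by the violating idempotents $e_v$.
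The integral QH algebras are
$${}^0\widetilde\scrT_\dalpha=\bigoplus_{v,v'\text{ even}}e_v\widetilde\scrT_\dalpha e_{v'},\qquad
{}^0\scrT_\dalpha=\bigoplus_{v,v'\text{ even}}e_v\scrT_\dalpha e_{v'},\qquad
{}^0\widetilde\scrT^\wedge_\dalpha=S^\frakS\otimes_H{}^0\widetilde\scrT_\dalpha.$$
The last one is the $H^+$-adic completion, taken summand by summand. A module is \emph{nilpotent} if each vector is killed by a power of $H^+$.
Let ${}^0\scrT_\dalpha\nil$ be the category of finitely generated nilpotent ${}^0\scrT_\dalpha$-modules $M$ such that all the spaces $e_vM$ are
finite dimensional.

\subsubsection{QH algebras and ladder matrices}

A configuration $k$ defines the weighted flag $F_k$ such that $F_k^{\le n}$ is spanned by the $v_s\in\dV$ with $\bar k_s\le n$.
These are the $T$-fixed flags of even type. So the even sequences $v$ correspond to the $\frakS$-orbits in $X$, and $k$ is violating
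if and only if some moving strand is higher than all the frozen ones.
The component which contains $(F_k,0,0)$ is $\dG\times_{P_k}\dN_k$, where the parabolic subgroup $P_k$ has the Lie algebra $\frakp_k$ and
\begin{align}\label{PN}
\frakp_k=\mathrm{Lie}(T)\oplus\bigoplus_{(s,t)\in\Delta,\ k_t\le k_s}\Hom(\bbC v_s,\bbC v_t),\qquad
\dN_k=\bigoplus_{(s,t)\in\Omega,\ k_t<k_s}\Hom(\bbC v_s,\bbC v_t).
\end{align}

\begin{Proposition}\label{prop:TL}
There is an $S^\frakS$-algebra isomorphism ${}^0\widetilde\scrT^\wedge_\dalpha\cong\calL$ which matches the idempotents $e_v$ and $e_k$.
\end{Proposition}

\begin{proof}
Let $\scrZ$ be the union of the varieties $\scrX_v\times_\dN\scrX_{v'}$ with $v$, $v'$ even. All $\dG$-equivariant homology groups below are
tensored with the flat $H$-algebra $S^\frakS$. Since $\dN^T=0$, we have $\scrZ^T=X\times X$.
By the localization theorem, a class $c$ on $\scrZ$ has an expansion $\sum c_{k,l}\,[k,l]$ in the fixed points, with $c_{k,l}\in\Frac S$.
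The convolution of $[k,m]$ and $[m',l]$ is $\eu(\frakl/\frakp_m)\eu(\dN_m)\,[k,l]$ if $m=m'$, and $0$ otherwise. Hence the formula
$$c(k,l)=\eu(\frakl/\frakp_k)\cdot c_{k,l}\cdot\eu(\dN_l)$$
defines an algebra homomorphism ${}^0\widetilde\scrT^\wedge_\dalpha\to\calM$.

The $\dG$-orbits of pairs of even flags correspond to the $\frakS$-orbits in $X\times X$.
The numbers $r^\kappa_{a,b}$ are the ranks of the maps from the steps of the second flag to the quotients of $\dV$ by the steps of the first one,
in each colour. They can only drop on the closure of an orbit. So, by Lemma \ref{lem:order}(a), the part $\scrZ_{\le d}$ of $\scrZ$ lying over the orbits of degree $\le d$ is closed, and
$\scrZ_{\le d}\setminus\scrZ_{<d}$ is the disjoint union of the smooth open subsets
$$\scrZ_{k,l}=\dG\times_{P_k\cap P_l}(\dN_k\cap\dN_l),\qquad\deg(k,l)=d,$$
one for each orbit. The homology of $\scrZ_{k,l}$ is $S_{k,l}\cdot[\scrZ_{k,l}]$.

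Let $c\neq0$, and write it as the image of a class on $\scrZ_{\le d}$ with $d$ minimal. By the long exact sequence,
the restrictions $f_{k,l}\cdot[\scrZ_{k,l}]$ of this class to the open subsets above are not all zero.
Localization commutes with closed embeddings and open restrictions. So $c(k,l)=0$ in degrees $>d$, and in degree $d$ we get from \eqref{PN}
$$c(k,l)=\frac{\eu(\frakl/\frakp_k)\,f_{k,l}\,\eu(\dN_l)}{\eu(\frakl/\frakp_k\cap\frakp_l)\,\eu(\dN_k\cap\dN_l)}=f_{k,l}\eu(k,l).$$
Thus the homomorphism is injective, and its image consists of admissible matrices.
If $(k,l)$ is a ladder pair, then $\scrZ_{k,l}$ is closed by Lemma \ref{lem:order}(b), and $f\cdot[\scrZ_{k,l}]$ goes to $L_{k,l}(f)$.
Now apply Proposition \ref{prop:criterion}.
\end{proof}

\subsection{Tensor product algebras}

\subsubsection{Webster's theorem}\label{sec:TPA}

Choose a decomposition $\dW=\rW^1\oplus\dots\oplus\rW^m$ into non zero $\dI$-graded subspaces which are homogeneous for the $\bbZ$-grading,
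with weakly increasing degrees. Let $\rw=(\rw_1,\dots,\rw_m)$ be their dimension vectors, viewed as dominant weights of $\dfrakg$, and
let $\dlambda$ be their sum. Let $L(\rw)$ be the tensor product of the simple modules $L(\rw_q)$.
Let $L(\rw)^\vee$ be its dual, on which the Chevalley generators $e_\dii$, $f_\dii$ act by the transposes of $f_\dii$, $e_\dii$.
It is again the tensor product of the $L(\rw_q)$. Two choices matter: the decomposition by the degree, for which we write $\rw=\dww$, and
a decomposition into lines, for which we write $\rw=\domega$. In the second case all the factors are fundamental modules.

A \emph{word} $u$ of weight $\dalpha$ is a shuffle of the red letters $1,\dots,m$, in this order, with a sequence of black letters in $\dI$
of sum $\dalpha$. It is \emph{violating} if its last letter is black. Let $\rX_u$ be the variety of triples $(F,A,B)$ where $F$ is a complete
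$\dI$-graded flag in $\dV$ whose type is the sequence of black letters, $(A,B)\in\dN$, the map $B$ takes each step of $F$ into the previous one, and
$A(\rW^q)$ lies in the step formed by the black letters which precede $q$. Set
$$\widetilde\rT_\dalpha=\bigoplus_{u,u'}H^\dG_\bullet(\rX_u\times_\dN\rX_{u'}).$$
The tensor product algebra $\rT_\dalpha$ is its quotient by the ideal generated by the violating idempotents $e_u$.
Let $\rT\fd$ be the sum over $\dalpha$ of the categories of finite dimensional $\rT_\dalpha$-modules.
Webster reads words from right to left, and the canonical basis of $L(\rw)$ is Lusztig's, in the corresponding convention.

\begin{Theorem}[Webster]\label{thm:Webster}\hfill
\begin{enumerate}
\item $\widetilde\rT_\dalpha$ is the algebra of diagrams of red and black strings, with dots, of \cite[\S4]{W17}.
For each bijection $\pi$ from the letters of $u$ to the letters of $u'$ which preserves the labels, choose any diagram $\psi_\pi$ of $\pi$ in which
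no two strings cross twice. Then $e_{u'}\widetilde\rT_\dalpha e_u$ is spanned by the products $\psi_\pi y$, where $y$ is a monomial in the dots.
\item The graded algebra $\rT_\dalpha$ is finite dimensional. The restriction $\calE_\dii$ and the induction $\calF_\dii$ along the map
$\rT_\dalpha\to\rT_{\dalpha+\dii}$ which adds a string $\dii$ at the beginning are exact, and they define a categorical action of $\dfrakg$ on $\rT\fd$.
\item There is a $\dfrakg$-module isomorphism $K(\rT\fd)\cong L(\rw)^\vee$. It takes $K(\rT_\dalpha\fd)$ to the subspace of weight
$\dlambda-\dalpha$, and the simple modules to the dual canonical basis.
\end{enumerate}
\end{Theorem}

See \cite[thm.~3.5, cor.~4.9]{W19} for the passage from homology to diagrams, \cite[thm.~B and \S4]{W17} for the spanning set, the
action and the Grothendieck group, and \cite[\S8]{W15} for the canonical basis.

\subsubsection{Comparison with the integral QH algebras}

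Given a sequence $v$, even or not, take a $T$-fixed flag of type $v$. It assigns a level $n$, hence a height $n+\frac13p(i_s)$, to each moving strand $s$.
Give the red letter $q$ the height $\deg(\rW^q)+\frac23$. List the moving strands and the red letters by increasing height, breaking ties
between black letters by a fixed order on $\dI$. This yields a word $u(v)$, which is violating if and only if $v$ is.
The two ends of an arrow have distinct heights. Hence the conditions on $(A,B)$ do not depend on how the weighted flag is refined, and
$\rX_{u(v)}$ is a bundle of complete flags over $\scrX_v$.

We call a word \emph{even} if it is $u(v)$ for some even $v$. The allowed levels of each colour are unbounded in both directions. Therefore
\begin{equation}\label{even}
\text{\emph{an even word stays even if a black letter is deleted, or is added at either end.}}
\end{equation}
Let ${}^0e$ be the sum of the idempotents of the even words. Set ${}^0\rT_\dalpha={}^0e\,\rT_\dalpha\,{}^0e$.

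\begin{Proposition}\label{prop:Morita}\hfill
\begin{enumerate}
\item The kernel of the map ${}^0\widetilde\scrT_\dalpha\to{}^0\scrT_\dalpha$ is generated by the even violating idempotents.
\item The categories ${}^0\scrT_\dalpha\nil$ and ${}^0\rT_\dalpha\fd$ are equivalent.
\end{enumerate}
\end{Proposition}

\begin{proof}
Consider the additive category generated by the varieties $\scrX_v$ and $\rX_u$, with $\Hom(Y',Y)=H^\dG_\bullet(Y\times_\dN Y')$.
By the projective bundle formula, $\rX_{u(v)}$ is isomorphic to a non zero finite direct sum of copies of $\scrX_v$.
So the even sequences and the even words generate the same subcategory $\calC$, up to direct summands.
Let $J_1$, $J_2$, $J_3$ be the ideals of $\calC$ spanned by the morphisms which factor, respectively, through an even violating $\scrX_v$,
a violating $\scrX_v$, a violating $\rX_u$. Then $J_1\subset J_2\subset J_3$.

Let $u$ be even and $u'$ violating. In Theorem \ref{thm:Webster}(a), draw $\psi_\pi$ so that the string which ends at the last letter of $u'$ first
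moves to the end, while the other strings stay still. Then $\psi_\pi$ factors through a violating word which is even by \eqref{even}.
Hence $J_3\subset J_1$, and the three ideals are equal. The equality $J_1=J_2$ is Part (a).

The equality $J_2=J_3$ shows that the modules over ${}^0\scrT_\dalpha$ and over ${}^0\rT_\dalpha$ are both the linear functors from $\calC/J_2$
to vector spaces. There are finitely many words, so the finite dimensional ${}^0\rT_\dalpha$-modules correspond to the modules $M$ with all $e_vM$
finite dimensional. Such a module has finite length, hence it is finitely generated. It is nilpotent because $\rT_\dalpha$ is graded and finite dimensional.
\end{proof}

\begin{Proposition}\label{prop:action}
The Serre subcategory of $\rT\fd$ formed by the modules killed by ${}^0e$ is stable under $\calE_\dii$ and $\calF_\dii$.
\end{Proposition}

\begin{proof}
Assume that ${}^0eM=0$, and let $u$ be an even word. Then $e_u\calE_\dii M=e_{\dii u}M=0$ by \eqref{even}.
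The space $e_u\calF_\dii M$ is spanned by tensors $\psi_\pi y\otimes z$ with $z\in M$. Draw $\psi_\pi$ so that the added string makes all its
crossings last. The other crossings can then be moved across the tensor sign. So $e_u\calF_\dii M$ is spanned by tensors whose second factor lies in
a space $e_{u'}M$, where $u'$ is $u$ with one letter $\dii$ deleted. These spaces vanish by \eqref{even}.
\end{proof}

\section{Coulomb branches with symmetrizers}

\subsection{The algebra $\calA$}

\subsubsection{Definition}\label{sec:defA}

Fix $\alpha=(a_i)\in\bbN I$, and a set $\Sm$ with $a_i$ moving strands of each type $i$. They have no labels yet.
Let $V_i$ and $W_i$ be the spaces spanned by the moving and by the frozen strands of type $i$.
Let $G=\prod_i\GL(V_i)$, with diagonal torus $T$ and Weyl group $\bbW$. Let $T_W$ be the diagonal torus of $\prod_i\GL(W_i)$.
Each strand $s$ gives a character $w_s$ of $T\times T_W$. Following \cite{NW23}, set
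$$G_\calO=\prod_i\GL(V_i)[\![z_i]\!],\qquad
N_\calO=\bigoplus_i\Hom(W_i,V_i)[\![z_i]\!]\oplus\bigoplus_{i\to j}\Hom_{\bbC[\![z_j]\!]}\big(V_i[\![z_i]\!],V_j[\![z_j]\!]\big),$$
where $z_j=z_i^{d_j/d_i}$ in the summand $i\to j$. Let $\frakl_\calO$ be the Lie algebra of $G_\calO$.
The $T$-fixed points of the affine Grassmannian $\Gr$ of $G$ are the points $z^\nu$ with $\nu\in\bbZ^{\Sm}$.
The BFN space $\calR\to\Gr$ has the fiber $N_\calO\cap gN_\calO$ over the point $gG_\calO$.

The quantized Coulomb branch is the complexified K-theory of $\calR$, equivariant for $G_\calO$, $T_W$ and the loop rotation, with its convolution
product. One adjoins square roots $D_i$ of the characters $\det V_i$, with $D_i=1$ if $a_i=0$, and a square root of the loop character $q$.
We denote by $\calA$ its specialization at
$$q^{1/2}=\zeta,\qquad w_s=\zeta^{\rho_s+\theta_{i_s}},\quad s\in\Sf.$$
This is the algebra $\calA^\rho_\mu$ of \cite[\S3.2]{VV25}, where the exponent $\rho_s+\theta_i$ is written $2d_i\rho_{i,s}$.
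The variable $z_i$ has the loop weight $q^{d_i}$, and the loop action on the summand $i\to j$ is twisted so that its lowest weight is $q^{d_j/2}$.
Thus the weights of $N_\calO$, and the weights of $\frakl_\calO$ which are non trivial on $T$, are
\begin{align}\label{weights}
\zeta^{g+2d_in}\,w_t/w_s,\qquad n=0,1,2,\dots,
\end{align}
where $s$ has the type $i$, the strand $t$ is moving, and one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $s$ is frozen, $t$ has the type $i$, and $g=0$ (for $N_\calO$),
\item $s$ is moving, $t$ has a type $j$ with $i\to j$, and $g=d_j$ (for $N_\calO$),
\item $s$ is moving, $t\neq s$ has the type $i$, and $g=0$ (for $\frakl_\calO$).
\end{enumerate}

Let $R=\bbC[w_s^{\pm1},D_i\,;\,s\in\Sm,\ i\in I]$. It is the ring of functions on a finite cover of $T$.
The ring $\Gamma=R^\bbW$ is a subalgebra of $\calA$, and the left multiplication by $\Gamma$ is the usual module structure of equivariant K-theory.
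Let $\calD=\bigoplus_\nu\Frac(R)\,\tau^\nu$ be the algebra of difference operators. Here, if $s$ has the type $i$, the conjugation by $\tau^{\epsilon_s}$
multiplies $w_s$ by $\zeta^{2d_i}$ and $D_i$ by $\zeta^{d_i}$, and fixes the other generators.

The construction of $\calA$ comes with an algebra homomorphism
$$\ab:\calA\to\calD^\bbW$$
which is the identity on $\Gamma$. See \cite[\S5]{BFN}, with \cite[\S8]{FT19} for K-theory and \cite[\S\S2, 5]{NW23} for symmetrizers.
It is defined as follows. By localization on $\Gr$, a class is a linear combination of the structure sheaves of the fibers of $\calR$ over the
points $z^\nu$. The fiber over $z^\nu$ is sent to $\Eu(z^\nu N_\calO/N_\calO\cap z^\nu N_\calO)\,\tau^\nu$.
Only elements $1-\chi$ with $\chi$ non trivial on $T$ are inverted, so the specialization causes no trouble.
We use nothing else about the product of $\calA$.

\subsubsection{Leading terms}

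Set $\deg\nu=\sum_s(2d_{i_s}\nu_s)^2$ and
$$\Eu_\nu=\frac{\Eu(z^\nu N_\calO/N_\calO\cap z^\nu N_\calO)}{\Eu(\frakl_\calO/\frakl_\calO\cap z^\nu\frakl_\calO)}\in\Frac R,$$
where $z^\nu$ acts on $\frakl_\calO$ by conjugation. Let $\Gr_\nu$ be the $G_\calO$-orbit of $z^\nu$.
Its closure only contains orbits $\Gr_{\nu'}$ with $\nu'$ in the convex hull of $\bbW\nu$. So the degree drops on its boundary, and the part
$\calR_{\le d}$ of $\calR$ lying over the orbits of degree $\le d$ is closed. Let $\calA_{\le d}\subset\calA$ be the image of its K-theory.
These left $\Gamma$-submodules exhaust $\calA$.

\begin{Lemma}\label{lem:lead}
The operators in $\ab(\calA_{\le d})$ involve only the $\tau^\nu$ with $\deg\nu\le d$. Their terms of degree $d$ give an injective $\Gamma$-linear map
$$\calA_{\le d}/\calA_{<d}\to\Big(\bigoplus_{\deg\nu=d}R\,\Eu_\nu\tau^\nu\Big)^\bbW.$$
\end{Lemma}

\begin{proof}
The first claim is clear. The set $\calR_{\le d}\setminus\calR_{<d}$ is the disjoint union of the open subsets $\calR_\nu$ lying over the orbits
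$\Gr_\nu$ of degree $d$. Each $\calR_\nu$ is a vector bundle over $\Gr_\nu$, so its K-theory is $R^{\bbW_\nu}\cdot[\scrO_{\calR_\nu}]$, where $\bbW_\nu$
is the stabilizer of $\nu$. The tangent space of $\Gr_\nu$ at $z^\nu$ is $\frakl_\calO/\frakl_\calO\cap z^\nu\frakl_\calO$.
Hence, if a class on $\calR_{\le d}$ restricts to $f_\nu\cdot[\scrO_{\calR_\nu}]$, the coefficient of $\tau^\nu$ in its image is $f_\nu\Eu_\nu$.
If all the $f_\nu$ vanish, the class comes from $\calR_{<d}$ by the localization sequence. This sequence is right exact, so it survives the specialization.
\end{proof}

In particular $\ab$ is injective. From now on we view $\calA$ as a subalgebra of $\calD^\bbW$.

\subsection{Coulomb branches and matrices}

\subsubsection{Integral weights}

A \emph{refinement} of $\alpha$ is an element $\dalpha\in\bbN\dI$ with image $\alpha$ in $\bbN I$. For each refinement, choose labels on $\Sm$ which lie over the types and
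add up to $\dalpha$. This gives the strand datum of \S\ref{sec:unfold}, with $\frakS\subset\bbW$.
For a configuration $k$, define a homomorphism $\ev_k:R\to S$ by
\begin{align}\label{ev}
w_s\mapsto\zeta^{\bar k_s+\theta_{i_s}}e^{x_s},\qquad D_i\mapsto\prod_{s\in\Sm,\ i_s=i}\zeta^{(\bar k_s+\theta_i)/2}e^{x_s/2}.
\end{align}
The first formula also holds for frozen strands. The map $\ev_k$ identifies $S$ with the completion of $R$ at a point $p_k\in\Spec R$, and it extends
to the fraction fields. Let $\frakm_k$ be the maximal ideal of $\Gamma$ below $p_k$. We call these ideals the \emph{integral weights}.

The type and the level of a strand determine its label, and $\zeta$ has infinite order. So the stabilizer of $p_k$ in $\bbW$ is the stabilizer of $k$
in $\frakS$, and the completion of $\Gamma$ at $\frakm_k$ is $S_k$. For the same reason, $\frakm_k$ determines $\dalpha$ and the orbit $\frakS k$.
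From now on $\calM^+$, $\calM$ and $\calL$ denote direct sums over the refinements of $\alpha$. Let
$\widehat\Gamma=\bigoplus S_k\subset\calL$ be the sum over all integral weights. It is a flat $\Gamma$-module.

\begin{Lemma}\label{lem:Euler}
If $l=k+\delta\nu$, then $\ev_k(\Eu_\nu)\in S^\times\cdot\eu(k,l)$.
\end{Lemma}

\begin{proof}
Let $\chi=\zeta^nw_t/w_s$. Then $\ev_k(1-\chi^{-1})$ is a unit if $\chi(p_k)\neq1$, and a unit times $x_t-x_s$ otherwise.
For a given pair $(s,t)$, at most one weight in \eqref{weights} is trivial at $p_k$. There is one if and only if
$$\bar k_s-\bar k_t\in g-\theta_{i_s}+\theta_{i_t}+2d_{i_s}\bbN.$$
In the cases (i) and (iii), this says that $\dii_s=\dii_t$ and $\bar k_t\le\bar k_s$.
In the case (ii), by \eqref{theta}, it says that $\dii_s\to\dii_t$ and $\bar k_t<\bar k_s$.
So the weights of $N_\calO$ trivial at $p_k$ correspond to the $(s,t)\in\Omega$ with $k_t<k_s$, and the weights (iii) of $\frakl_\calO$ trivial at $p_k$ to the
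$(s,t)\in\Delta$ with $k_t\le k_s$. The weights of $z^\nu N_\calO$ and $z^\nu\frakl_\calO$ are the conjugates by $\tau^\nu$ of the weights \eqref{weights}.
Hence those trivial at $p_k$ are described by the same conditions with $l$ in place of $k$. Comparing with \eqref{eu} gives the lemma.
\end{proof}

\subsubsection{The matrix of a difference operator}

For $a=\sum a_\nu\tau^\nu$ in $\calA$, set
$$\iota(a)(k,k+\delta\nu)=\ev_k(a_\nu).$$
We have $\ev_k(\tau^\nu f\tau^{-\nu})=\ev_{k+\delta\nu}(f)$, and $\ev_{\sigma k}\circ\,\sigma=\sigma\circ\ev_k$ for $\sigma\in\frakS$.
Hence $\iota$ is an algebra homomorphism $\calA\to\calM^+$.

\begin{Proposition}\label{prop:A}
The map $\widehat\Gamma\otimes_\Gamma\calA\to\calM$, $g\otimes a\mapsto g\,\iota(a)$, is injective. Its image consists of admissible matrices.
\end{Proposition}

\begin{proof}
Distinct summands of $\widehat\Gamma$ occupy distinct rows, so it is enough to consider one summand $S_k$.
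The ring $S_k\otimes_\Gamma R$ is the product of the completions of $R$ at the points of $\bbW p_k$, and $\bbW$ permutes the factors transitively.
So, for a $\bbW$-equivariant $R$-module $P$, an invariant element of $S_k\otimes_\Gamma P$ is determined by its component at $p_k$. In other words, the map
$S_k\otimes_\Gamma P^\bbW\to S\otimes_RP$ given by $\ev_k$ is injective.
Take $P=\bigoplus_{\deg\nu=d}R\,\Eu_\nu\tau^\nu$. By Lemma \ref{lem:lead} and flatness, an element of $S_k\otimes_\Gamma\calA_{\le d}$ which is not in
$S_k\otimes_\Gamma\calA_{<d}$ gives a matrix of degree exactly $d$, whose entry at $(k,k+\delta\nu)$ lies in $S\cdot\ev_k(\Eu_\nu)$ if $\deg\nu=d$.
This matrix is admissible by Lemma \ref{lem:Euler}.
\end{proof}

\section{Truncated shifted quantum groups and QH algebras}

Let $l_i$ be the number of frozen strands of type $i$. The shift attached to $\alpha$ is the coweight $\mu=\sum_il_i\omega_i-\sum_ia_i\alpha_i$, where
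$\omega_i$ and $\alpha_i$ are the fundamental coweights and the simple coroots of $\bfc$.
Let ${}^0\widetilde\scrT^\rho_\mu$, ${}^0\widetilde\scrT^{\rho,\wedge}_\mu$ and ${}^0\scrT^\rho_\mu$ be the sums of the algebras
${}^0\widetilde\scrT_\dalpha$, ${}^0\widetilde\scrT^\wedge_\dalpha$ and ${}^0\scrT_\dalpha$ over the refinements of $\alpha$.
By Proposition \ref{prop:TL}, we may identify ${}^0\widetilde\scrT^{\rho,\wedge}_\mu$ with $\calL$.

\subsection{The truncated integral category $\scrO$}

\subsubsection{The map $\Phi$}\label{sec:Phi}

Let $\bfU_\mu$ be the adjoint shifted affine quantum group of \cite{FT19}, with shift $(0,\mu)$ and parameter $\zeta$.
It is generated by elements $\bfE_{i,n}$, $\bfF_{i,n}$ with $i\in I$, $n\in\bbZ$, and by a commutative subalgebra $\bfU^0_\mu$.
The latter is generated by the elements $(\phi_i^+)^{\pm1}$, $(\phi_i^-)^{\pm1}$ and the coefficients of series $\psi_i^\pm(u)$. We will not need the relations. Set
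$$\zeta_i=\zeta^{d_i},\qquad\mathsf W_i(u)=\prod_{s\in\Sm,\ i_s=i}(1-w_s/u),\qquad\mathsf Z_i(u)=\prod_{s\in\Sf,\ i_s=i}(1-\zeta_i^2w_s/u).$$
Let $s$ be a moving strand of type $i$. By \eqref{weights}, up to units of $R$ we have
$$\Eu_{\epsilon_s}=\frac{\prod_{i\to j}\mathsf W_j(\zeta_j^{-1}\zeta_i^2w_s)}{\prod_t(1-w_t/w_s)},\qquad
\Eu_{-\epsilon_s}=\frac{\mathsf Z_i(w_s)\prod_{j\to i}\prod_{n=1}^{-c_{ji}}\mathsf W_j(\zeta_j^{-c_{ji}-2n}w_s)}{\prod_t(1-w_t/w_s)},$$
where $t$ runs over the other moving strands of type $i$. These are the rational functions which occur in \cite[thm.~7.1]{FT19}, once the framing
parameters there are rescaled by $\zeta_i$. That theorem gives an algebra homomorphism $\Phi:\bfU_\mu\to\calD^\bbW$ such that
\begin{align}\label{EF}
\bfE_{i,n}\mapsto\sum_sm_s^-\,w_s^n\,\Eu_{-\epsilon_s}\tau^{-\epsilon_s},\qquad
\bfF_{i,n}\mapsto\sum_sm_s^+\,(\zeta_i^2w_s)^n\,\Eu_{\epsilon_s}\tau^{\epsilon_s}.
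\end{align}
Here $s$ runs over the moving strands of type $i$, and the $m_s^\pm\in R^\times$ are monomials which do not depend on $n$.
Further, $\Phi(\phi_i^+)=D_i$, $\Phi(\phi_i^-)=(-\zeta_i)^{-a_i}D_i^{-1}$, and $\Phi(\psi_i^\pm(u))$ is the expansion in $u^{\mp1}$ of
\begin{align}\label{psi}
\Psi_i(u)=\prod_jD_j^{c_{ji}}\cdot\frac{\mathsf Z_i(u)}{\mathsf W_i(u)\,\mathsf W_i(\zeta_i^{-2}u)}\cdot
\prod_{j\neq i}\prod_{n=1}^{-c_{ji}}\mathsf W_j(\zeta_j^{-c_{ji}-2n}u).
\end{align}
Since $\zeta$ is not a root of unity, $\bfU_\mu^0$ contains the coefficients of the series $A_i^+(u)$ of \cite{FT19}, whose image is
$D_i^{-1}\mathsf W_i(u)$. Hence $\Phi(\bfU^0_\mu)=\Gamma$. The orbits $\Gr_{\pm\epsilon_s}$ are closed, so the operators \eqref{EF} lie in $\calA$ by the
proof of Lemma \ref{lem:lead}. We obtain the map $\Phi:\bfU_\mu\to\calA$ of \cite{VV25}. Let $\calB$ be its image.

\subsubsection{Definition of the category}

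An $\ell$-weight of a module is a joint generalized eigenvalue of the series $\psi_i^+(u)$. For a $\calB$-module on which $\Gamma$ acts locally finitely, the
$\ell$-weights are the values of the tuple $(\Psi_i(u))$ at the weights of $\Gamma$.

\begin{Definition}\label{def:O}
${}^0\scrO^\rho_\mu$ is the full subcategory of finitely generated $\bfU_\mu$-modules $M$ which are pullbacks of $\calA$-modules and satisfy the
following conditions:
\begin{enumerate}
\item $M$ is the sum of the joint generalized eigenspaces of the $\phi_i^+$, and these are finite dimensional,
\item the eigenvalues of the $\phi_i^+$ are of the form $\zeta^{n/2}$, with $n\in\bbZ$ bounded above,
\item the zeros and poles in $\bbC^\times$ of the $i$th component of any $\ell$-weight are of the form $\zeta^n$ with $(i,n)\in{}^0\!I$.
\end{enumerate}
Let ${}^0\scrO^{\rho,\mathrm{ss}}_\mu$ be the full subcategory on which the $\phi_i^+$ are semisimple.
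Let ${}^0\scrO^\rho$ and ${}^0\scrO^{\rho,\mathrm{ss}}$ be the sums over all $\alpha\in\bbN I$.
\end{Definition}

\begin{Remark}\label{rem:O}
This is \cite[def.~4.1.2, 4.2.8]{VV25}, in the form in which it is used there. The wording differs in two respects.
\begin{enumerate}
\item The $\ell$-weights computed in \cite[\S4.4]{VV25} carry constant factors, and the corresponding eigenvalues of $\phi_i^+$ are powers of
$\zeta^{1/2}$ rather than of $\zeta_i$. Conditions (b) and (c) allow for this.
\item The printed definition asks for the $\phi_i^+$ to be semisimple. With this requirement one does not get all of ${}^0\scrT^\rho_\mu\nil$.
For instance, let $\bfc=A_1$, with one moving strand and two frozen strands of the same level. Then ${}^0\scrT^\rho_\mu$ is Morita equivalent to
$\bbC[x]/(x^2)$, while ${}^0\scrO^{\rho,\mathrm{ss}}_\mu$ is semisimple by Theorem \ref{thm:Main1}(b).
The same example is pointed out for Yangians in \cite{KLLPW}.
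\end{enumerate}
\end{Remark}

\subsection{Comparison with the QH algebra}

\subsubsection{The completed algebras}

\begin{Theorem}\label{thm:compare}
The map of Proposition $\ref{prop:A}$ gives isomorphisms
$\widehat\Gamma\otimes_\Gamma\calB\cong\widehat\Gamma\otimes_\Gamma\calA\cong\calL$.
\end{Theorem}

\begin{proof}
By flatness and Proposition \ref{prop:A}, the first two spaces are identified with subspaces $\widehat\calB\subset\widehat\calA$ of $\calM$ which consist of
admissible matrices. By Proposition \ref{prop:criterion}, applied to each refinement, it is enough to show that $\calL\subset\widehat\calB$.

We first check that $\widehat\calB=\widehat\Gamma\,\iota(\calB)$ is an algebra, that is, that $cg\in\widehat\calB$ for $c\in e_k\widehat\calB$ and $g\in\widehat\Gamma$.
Identify a matrix in $e_k\calM$ with its row $k$. The space of rows $P=\bigoplus_lS\cdot c(k,l)$ is a finite module over the Noetherian local ring $S_k$.
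So its submodule $P\cap\widehat\calB$ is closed. By the Chinese remainder theorem, there is a sequence $g_n\in\Gamma$ which converges to $g$ in $S_l$
for each of the finitely many $l$ with $c(k,l)\neq0$. Then $c\,\iota(g_n)$ lies in $P\cap\widehat\calB$ and converges to $cg$.

The algebra $\widehat\calB$ contains $\widehat\Gamma$, hence all diagonal ladder matrices. Let $l=k+\delta\epsilon_s$, with $s$ of type $i$.
By \eqref{EF} and Lemma \ref{lem:order}(b), the matrix $e_k\,\iota\Phi(\bfF_{i,n})\,e_l$ is supported on the orbit of $(k,l)$.
By Lemma \ref{lem:Euler}, it is a non zero scalar multiple of $L_{k,l}(h\,e^{nx_s})$, where $h$ is a unit of $S_{k,l}$ which does not depend on $n$.
By \eqref{Young}, the elements $h\,e^{nx_s}$ span $S_{k,l}$ over $S_k$. So $L_{k,l}(f)\in\widehat\calB$ for all $f$.
For $l=k-\delta\epsilon_s$, use $\bfE_{i,n}$ instead.
\end{proof}

For a $\Gamma$-module $M$, let $M_k$ be the space of vectors killed by a power of $\frakm_k$. We call $M$ an \emph{integral weight module} if it is the sum
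of the spaces $M_k$. Following \cite{DFO94} and \cite{VV25}, set
$$\calA^\wedge=\bigoplus_{k,l}\ \varprojlim_n\ \calA/(\frakm_k^n\calA+\calA\frakm_l^n),$$
where the sum is over the pairs of integral weights. This topological algebra acts on every integral weight $\calA$-module. The class of $a\in\calA$ in the
summand $(k,l)$ acts by the component $M_l\to M_k$ of $a$.

\begin{Corollary}\label{cor:modules}\hfill
\begin{enumerate}
\item The integral weight $\calA$-modules, the integral weight $\calB$-modules and the nilpotent ${}^0\widetilde\scrT^\rho_\mu$-modules form isomorphic
categories. We have $M_k=e_kM$, and $f\in\Gamma$ acts on this space as $\ev_k(f)$.
\item There is a topological algebra isomorphism $\calA^\wedge\cong{}^0\widetilde\scrT^{\rho,\wedge}_\mu$ which takes the class of $a\in\calA$ in the
summand $(k,l)$ to $e_k\,\iota(a)\,e_l$.
\end{enumerate}
\end{Corollary}

\begin{proof}
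Let $A$ be $\calA$ or $\calB$. Since $S_k$ is finite over $S^\frakS$, a nilpotent module is the same as an $\calL$-module in which each vector of $e_kM$ is
killed by a power of the maximal ideal of $S_k$. The algebra $\calL=\widehat\Gamma\,\iota(A)$ is stable under multiplication by $\iota(A)$ on both sides, because the
matrices $\iota(a)$ have finite columns. So such a module $M=\calL\otimes_\calL M$ is an integral weight $A$-module.
Conversely, for an integral weight $A$-module, Theorem \ref{thm:compare} gives $M=\widehat\Gamma\otimes_\Gamma M=\calL\otimes_AM$, which is a nilpotent module.
In both constructions $g\,\iota(a)$ acts as $a$ followed by $g$. So they are inverse to each other. This proves (a).

Set $P=e_k\calL e_l$. Theorem \ref{thm:compare} gives $\calA/\frakm_k^n\calA=e_k\calL/\frakm_k^ne_k\calL$. The ideal $\frakm_l$ generates the unit ideal in each
summand of $\widehat\Gamma$ other than $S_l$. Hence
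$$\calA/(\frakm_k^n\calA+\calA\frakm_l^n)=P/(\frakm_k^nP+P\frakm_l^n).$$
The submodules $\frakm_k^nP+P\frakm_l^n$ define the $H^+$-adic topology, for which $P$ is complete. We get a topological linear isomorphism
$\calA^\wedge\cong\calL$ which is compatible with the actions on the modules in (a). It is multiplicative, because the nilpotent modules $\calL/(H^+)^n\calL$
separate the elements of $\calL$.
\end{proof}

\begin{Remark}\label{rem:onto}
The same proof shows that $\Phi$ is onto, which is \cite[prop.~4.2.2]{VV25}. We will not use this.
Choose a group homomorphism $\eta:\bbC^\times\to\bbQ$ with $\eta(\zeta)=1$. Any closed point of $\Spec R$ defines a strand datum.
Two moving strands of type $i$ have the same colour if $w_s/w_t\in\zeta^{2d_i\bbZ}$ at this point. The arrows are the pairs in (i), (ii) with
$w_s/w_t\in\zeta^{g+2d_i\bbZ}$. The configurations are the translates of the point by the $\tau^\nu$, with $\eta(w_s)-\theta_{i_s}$ as the level of $s$, and $\ev_k$ is the
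expansion at the translate. The proofs of Lemma \ref{lem:Euler}, Proposition \ref{prop:A} and Theorem \ref{thm:compare} apply unchanged.
So $\calA/\calB$ vanishes when tensored with the completion of $\Gamma$ at any maximal ideal. Hence $\calA=\calB$.
\end{Remark}

\subsubsection{The equivalence of categories}

Let $y_i\in H^+$ be the sum of the $x_s$ over the moving strands of type $i$. It acts centrally on the QH algebras.

\begin{Theorem}\label{thm:Main1}\hfill
\begin{enumerate}
\item There is an equivalence ${}^0\scrO^\rho_\mu\cong{}^0\scrT^\rho_\mu\nil$ which is the identity on the underlying vector spaces.
The $\ell$-weight of the subspace $e_kM$ is the value of \eqref{psi} at $p_k$.
\item It identifies ${}^0\scrO^{\rho,\mathrm{ss}}_\mu$ with the subcategory of modules killed by all the $y_i$.
In particular, ${}^0\scrO^{\rho,\mathrm{ss}}_\mu$ and ${}^0\scrO^\rho_\mu$ have the same simple objects and the same Grothendieck group.
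\end{enumerate}
\end{Theorem}

\begin{proof}
We first show that each $M\in{}^0\scrO^\rho_\mu$ is an integral weight module. By Definition \ref{def:O}(a), the algebra $\Gamma$ acts locally finitely.
Consider a point of $\Spec R$ lying over a weight of $M$. Call a pair $(i,w)\in I\times\bbC^\times$ integral if $w=\zeta^n$ with $(i,n)\in{}^0\!I$.
In \eqref{psi}, the frozen strands only contribute zeros at integral pairs. A moving strand $s$ of type $j$ contributes to $\Psi_i$ a divisor on $\bbC^\times$ of
degree $-c_{ji}$. By the definition of ${}^0\!I$, each point $(i,w)$ of this divisor is integral if and only if $(j,w_s)$ is.
Let $n_j$ be the number of moving strands of type $j$ for which $(j,w_s)$ is not integral. Definition \ref{def:O}(c) gives $\sum_jn_jc_{ji}=0$ for all $i$.
Since $\bfc$ is invertible, all the $n_j$ vanish. So, up to $\bbW$, our point has the same coordinates $w_s$ as some $p_k$, and the same coordinates $D_i$ up to signs.
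The signs agree by Definition \ref{def:O}(b), because $-1$ is not a power of $\zeta^{1/2}$.

By Corollary \ref{cor:modules}(a), it follows that ${}^0\scrO^\rho_\mu$ is a full subcategory of the category of nilpotent ${}^0\widetilde\scrT^\rho_\mu$-modules.
Let $M$ be any such nilpotent module. It is an $\calA$-module, and it satisfies Definition \ref{def:O}(c). It has the same submodules over $\bfU_\mu$ and over
${}^0\widetilde\scrT^\rho_\mu$, so finite generation has the same meaning for both. By \eqref{ev}, the element $\phi_i^+$ acts on $e_kM$ as
\begin{align}\label{phi}
\zeta^{\|k\|_i/2}\exp(y_i/2),\qquad\|k\|_i=\sum_{s\in\Sm,\ i_s=i}(\bar k_s+\theta_i).
\end{align}

Assume that $e_kM\neq0$ for a violating $k$. For $n\in\bbN$, raise by $12n$ all the moving strands which are higher than every frozen strand. This gives a configuration $k'$, since $2d_i$ divides $12$.
The order of the heights is unchanged. So, by \eqref{PN}, the components of $k$ and $k'$ are isomorphic over $\dN$, and $e_{k'}M\cong e_kM\neq0$.
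As $n$ is arbitrary, Definition \ref{def:O}(b) fails.

Assume now that $e_kM=0$ for all violating $k$. By Proposition \ref{prop:Morita}(a), this means that $M$ is a ${}^0\scrT^\rho_\mu$-module.
The levels which occur in $M$ are bounded above. So Definition \ref{def:O}(b) holds, and only finitely many $k$ with $e_kM\neq0$ have given sums $\|k\|_i$.
Hence Definition \ref{def:O}(a) holds if and only if all the spaces $e_kM$ are finite dimensional. This proves (a).

Since $y_i$ is nilpotent on $e_kM$, the operator \eqref{phi} is semisimple if and only if $y_i$ acts by zero. This is the case on a simple module, as $y_i$ is central.
All objects have finite length by Proposition \ref{prop:Morita}(b). Part (b) follows.
\end{proof}

\subsection{Decategorification}

Let $\rw$ be as in \S\ref{sec:TPA}. By Theorem \ref{thm:Webster}(c), the canonical basis of $L(\rw)$ is indexed by the simple modules $M$ in $\rT\fd$.
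Let ${}^0\!L(\rw)$ be the span of the basis vectors such that ${}^0eM\neq0$. For $\rw=\dww$, this is the space considered in \cite{VV25}.

\begin{Theorem}\label{thm:Main2}\hfill
\begin{enumerate}
\item There is a categorical action of $\dfrakg$ on ${}^0\scrO^\rho$, and ${}^0\!L(\rw)$ is a $\dfrakg$-submodule of $L(\rw)$.
\item There is a $\dfrakg$-module isomorphism $K({}^0\scrO^\rho)\cong{}^0\!L(\rw)^\vee$ which takes the simple objects to the dual canonical basis.
It identifies $K({}^0\scrO^\rho_\mu)$ with the sum of the subspaces of weight $\dlambda-\dalpha$ over the refinements $\dalpha$ of $\alpha$.
\item There is a linear embedding of $K({}^0\scrO^\rho)=K({}^0\scrO^{\rho,\mathrm{ss}})$ into the tensor product of fundamental modules $L(\domega)^\vee$
which takes the simple objects into the dual canonical basis. It is a section of a surjective $\dfrakg$-module homomorphism.
\end{enumerate}
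\end{Theorem}

\begin{proof}
By Theorem \ref{thm:Main1} and Proposition \ref{prop:Morita}(b), the category ${}^0\scrO^\rho_\mu$ is the sum of the categories ${}^0\rT_\dalpha\fd$ over the refinements of
$\alpha$. So ${}^0\scrO^\rho$ is the quotient of $\rT\fd$ by the Serre subcategory of Proposition \ref{prop:action}.
The exact functors $\calE_\dii$, $\calF_\dii$ preserve this subcategory. Hence they descend to the quotient, along with all natural transformations between their products.
The quotient functor $M\mapsto{}^0eM$ therefore gives a surjective $\dfrakg$-module homomorphism
\begin{align}\label{onto}
L(\rw)^\vee=K(\rT\fd)\to K({}^0\scrO^\rho).
\end{align}
It kills the simple modules with ${}^0eM=0$, and maps the other ones bijectively to the simple objects of ${}^0\scrO^\rho$.
So ${}^0\!L(\rw)$ is the annihilator of its kernel. This proves (a) and (b).
For (c), take $\rw=\domega$ and send each simple object to the unique vector of the dual canonical basis which maps to it under \eqref{onto}.
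\end{proof}

\begin{Remark}
The embedding in (c) cannot be $\dfrakg$-linear in general. For the parameter $\rho$ of Remark \ref{rem:O}(b), the space $K({}^0\scrO^\rho)$ is the simple
$\mathfrak{sl}_2$-module of dimension 3. In weight zero, the dual canonical basis of $\bbC^2\otimes\bbC^2$ consists of an invariant vector and a pure tensor.
Neither lies in the submodule of dimension 3.
\end{Remark}

\end{document}
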